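\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Contact homology of Brieskorn 3-manifolds]{Cylindrical contact homology of Brieskorn 3-manifolds without counting cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

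\begin{abstract}
Haney and Mark determined the cylindrical contact homology of the Brieskorn manifolds $\Sigma(a_1,\ldots,a_n)$ with $\sum 1/a_j<n-2$ by matching holomorphic cylinders with gradient lines. We give a short proof of their theorem, for all such exponents, in which no cylinder is found. Perturbing the contact form by a Morse function, and then by its negative, gives two upper bounds on ranks. If the orbit space of the circle action is a sphere, these bounds and the Euler characteristic determine the homology. A finite covering reduces the general case to this one.
\end{abstract}

\maketitle

\section{Introduction}

Cylindrical contact homology, introduced by Eliashberg, Givental and Hofer \cite{EGH}, is the homology of a complex generated by closed Reeb orbits. The generators can often be listed by hand, but the differential is a signed count of holomorphic cylinders and is usually much harder to find. We show that for Brieskorn manifolds of hyperbolic type there is no need to find it, because the invariance theorem of Hutchings and Nelson \cite{HN2} forces the answer. Their theorem applies to the following class of forms.

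\begin{definition}
A contact form is \emph{hypertight} if it has no contractible closed Reeb orbit. A contact structure is hypertight if it is the kernel of such a form.
\end{definition}

Fix integers $a_1,\ldots,a_n\geq 2$ with $\sum 1/a_j<n-2$, and a complex $(n-2)\times n$ matrix $A$ that is generic, in the sense that no maximal minor vanishes. Put
\[
f_i=\sum_j A_{ij}z_j^{a_j},\qquad V=\{f_1=\cdots=f_{n-2}=0\}\subset\C^n .
\]
The Brieskorn manifold is $\Sigma=\Sigma(a_1,\ldots,a_n)=V\cap S^{2n-1}$, and its standard contact structure $\xi$ consists of the complex lines tangent to $\Sigma$. With $\ell=\lcm(a_1,\ldots,a_n)$, the circle $\R/\Z$ acts on $\Sigma$ by
\[
\phi_t(z)=\bigl(e^{2\pi i t\ell/a_1}z_1,\ldots,e^{2\pi i t\ell/a_n}z_n\bigr).
\]
We call its orbits \emph{fibers}. Set
\[
d=\Bigl(n-2-\sum_j\frac1{a_j}\Bigr)\prod_j a_j,\qquad m=\frac{\prod_j a_j}{\ell},\qquad \rho=\frac dm=(n-2)\ell-\sum_j\frac{\ell}{a_j},
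\]
so that $\rho$ is a positive integer. Homology has rational coefficients throughout, and $W[r]$ is the graded space $W$ with all degrees increased by $r$. Let $G$ be the graded vector space with one generator $\gamma^l$ of degree
\[
-2\lfloor l\rho/t\rfloor-2
\]
for each exceptional fiber $\gamma$ and each $1\leq l\leq t-1$, where $t$ is the order of the stabilizer of $\gamma$.

When the exponents are pairwise relatively prime, $\rho=d$, the orbit space is a sphere, and there are $n$ exceptional fibers, of orders $a_1,\ldots,a_n$. The result of Haney and Mark then reads as follows.

\begin{theorem}[\cite{HM}]\label{coprime}
If the $a_j$ are pairwise relatively prime, then $\xi$ is hypertight and
\[
CH_*(\Sigma,\xi)\cong\bigoplus_{k\geq0}G[-2kd]\oplus\bigoplus_{k\geq1}H_*(S^2)[-2kd-2].
\]
\end{theorem}

For arbitrary exponents we use the Seifert invariants found by Neumann and Raymond \cite[Theorem 2.1]{NR}. The manifold $\Sigma$ is connected, the action is free where no coordinate vanishes, and the set $\{z_j=0\}$ consists of $s_j$ fibers with stabilizers of order $t_j$. The orbit space $S$ is a closed oriented surface of genus $g$. These numbers are given by
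\begin{equation}\label{seifert}
s_j=\frac{\prod_{i\neq j}a_i}{\lcm_{i\neq j}a_i},\qquad t_j=\frac{\ell}{\lcm_{i\neq j}a_i},\qquad 2-2g=\sum_j s_j-(n-2)m .
\end{equation}

\begin{theorem}[\cite{HM}]\label{general}
For all $a_j\geq2$ with $\sum1/a_j<n-2$, the contact structure $\xi$ is hypertight and
\[
CH_*(\Sigma,\xi)\cong\bigoplus_{k\geq0}G[-2k\rho]\oplus\bigoplus_{k\geq1}H_*(S)[-2k\rho-2].
\]
\end{theorem}

The grading may be computed in any global trivialization of $\xi$ (Remark \ref{anytriv}). In the arXiv version of \cite{HM} the first sum is printed as starting from $1$. This is only a slip of indexing, since the unshifted copy of $G$ appears in the calculation in \cite[Section 4.3]{HM}.

Here is the idea of our proof. The only summands at issue are those in the free homotopy class of a multiple of the regular fiber. Each lies in three consecutive degrees, with ranks $b_0,b_1,b_2$. A Morse function $H$ on $S$ with a single maximum gives a complex with one generator in the top degree. The function $-H$ gives a complex with one generator in the bottom degree. Both complexes compute the same homology, so
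\[
b_0\leq1,\qquad b_2\leq1,\qquad b_0-b_1+b_2=2-2g .
\]
If $g=0$, the only solution is $(1,0,1)$. In general $\Sigma$ is a finite regular cover of a manifold whose orbit space is a sphere. Averaging over the deck group shows that $b_0,b_2\geq 1$, and so the ranks are $(1,2g,1)$.

The proof in \cite{HM} presents $\Sigma$ as a quotient of $\widetilde{SL(2,\R)}$ by means of the automorphic forms of Milnor \cite{Mi} and Neumann \cite{Neu}. It finds the differential by lifting to a prequantization bundle and applying Nelson's signed correspondence between cylinders and gradient lines \cite[Section 5]{Ne}. It then takes a limit over an action filtration. None of these three steps occurs here. We do keep from \cite{HM} the use of a rotating global frame and the choice of $H$. Perturbation by a Morse function on the orbit space goes back to Bourgeois \cite{Bo}; see also \cite{Ne}.

The closest later work we know is that of Chanda \cite{Ch}, who perturbs $\Sigma(2,4,5)$ by both $H$ and $1-H$ to show that the theory is not invariant over $\Z$. He takes the two differentials from \cite{HM,Ne}, whereas we use invariance over $\Q$ to avoid them. He also notes that the vertical coordinate on $\HH\times\R$ keeps nearby forms hypertight, and Lemma \ref{periods} is a quantitative version of that argument. For links of simple singularities, DiGiosia and Nelson \cite{DN} avoid the differential in another way, by arranging that all generators have even degree. This places the saddles at cone points of order two, which need not exist in our setting. Our averaging argument is the classical transfer for finite coverings; see \cite[Section 6.5.1]{AS} for lifting maps of the same kind in Hamiltonian Floer theory.

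Section \ref{prelim} states what we use from \cite{HN1,HN2}. Section \ref{geometry} constructs the contact form, the frame and the finite quotient directly from the equations of $V$. Section \ref{perturb} computes indices and proves Theorem \ref{coprime}, and Section \ref{genus} completes the proof of Theorem \ref{general}.

\section{Preliminaries on contact homology}\label{prelim}

Let $(M,\xi)$ be a closed contact 3-manifold with a fixed global trivialization of $\xi$, and let $\lambda$ be a nondegenerate hypertight form for $\xi$. Closed orbits may be multiply covered, and are taken up to shifts of the parameter. The linearized flow along a closed orbit $\gamma$ is a path in $SL(2,\R)$, and the degree of $\gamma$ is $|\gamma|=CZ(\gamma)-1$.

The Conley--Zehnder index $CZ$ is invariant under conjugation and locally constant on nondegenerate paths. Counterclockwise rotation through $2\pi\vartheta$, with $\vartheta\notin\Z$, has index $2\lfloor\vartheta\rfloor+1$. A path $\exp(uE)$, where $E$ has nonzero real eigenvalues, has index $0$. Multiplication by a loop of $N$ counterclockwise turns adds $2N$. The index is even exactly when the orbit is \emph{positive hyperbolic}, meaning that its return map has positive real eigenvalues. An orbit is \emph{bad} if it is an even iterate of one whose return map has negative real eigenvalues, and \emph{good} otherwise. So orbits of odd index are good, and so are the iterates of a simple positive hyperbolic orbit.

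Each good orbit $\gamma$ has an orientation line $\OO_\gamma\cong\Q$. For a free homotopy class $c$, let $CC(\lambda,c)$ be the sum of these lines over the good orbits in $c$. Choose a $\lambda$-compatible almost complex structure $J$ on $\R\times M$. Call $J$ \emph{regular in $c$} if every $J$-holomorphic cylinder between distinct orbits in $c$ has index at least $1$, and those of index $1$ are cut out transversely. The index of a cylinder from $\alpha$ to $\beta$ is $|\alpha|-|\beta|$.

To define the differential on $\OO_\alpha$, fix a parametrization of $\alpha$. Consider the index $1$ holomorphic maps $u:\R\times S^1\to\R\times M$ that converge at $+\infty$ to this parametrization and at $-\infty$ to any parametrization of a good orbit $\beta$, modulo translation in the two $\R$ factors. Each gives an isomorphism $\sgn(u):\OO_\alpha\to\OO_\beta$, and $\partial_J$ is the sum of these. This is the operator $\delta\kappa$ of \cite{HN1,HN2}, because an unparametrized cylinder is counted $\operatorname{mult}(\alpha)/\operatorname{mult}(u)$ times. All we need about signs is that $\OO_\gamma$ is constructed from the asymptotic operator on $\gamma^*\xi$, and $\sgn(u)$ from the linearized Cauchy--Riemann operator along $u$ \cite[Appendix A]{HN2}.

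\begin{theorem}[{\cite{HN1}; \cite[Corollary 1.10, Sections 1.2, 1.6, 5.4]{HN2}}]\label{HN}
A generic $J$ is regular in every class and satisfies $\partial_J^2=0$. The graded homology $CH_*(M,\xi,c)$ of $(CC(\lambda,c),\partial_J)$ is independent of the generic $J$ and of the nondegenerate hypertight form $\lambda$ for $\xi$.
\end{theorem}

By definition $CH_*(M,\xi)=\bigoplus_c CH_*(M,\xi,c)$. We may therefore use different forms for different classes. The following standard observation is needed only when $g>0$.

\begin{lemma}\label{stable}
If $\lambda$ has finitely many closed orbits in $c$, then every $J$ that is regular in $c$ computes $CH_*(M,\xi,c)$.
\end{lemma}

\begin{proof}
Take generic $J_i\to J$. By compactness \cite{BEHWZ}, any sequence of index $1$ $J_i$-cylinders in the class $c$ has a subsequence converging to a $J$-holomorphic building. By hypertightness this building is a chain of cylinders. Each nontrivial level has index at least $1$, so there is only one, and it is cut out transversely. The implicit function theorem now gives $\partial_{J_i}=\partial_J$ on $CC(\lambda,c)$ for large $i$.
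\end{proof}

\section{Brieskorn manifolds and their symmetries}\label{geometry}

\subsection{The contact form and a rotating frame}

The compact one-dimensional group
\[
K=\{\zeta\in(S^1)^n : \zeta_1^{a_1}=\cdots=\zeta_n^{a_n}\}
\]
acts on $\Sigma$ by multiplying coordinates, and it contains the circle action $\phi$. Let $R$ be the vector field generating $\phi$. The form $\lambda_{\rm std}=\sum(x_j\,dy_j-y_j\,dx_j)$ restricts to a $K$-invariant contact form for $\xi$, and $\lambda_{\rm std}(R)=2\pi\sum(\ell/a_j)|z_j|^2>0$. Put $\lambda=\lambda_{\rm std}/\lambda_{\rm std}(R)$. This form is $K$-invariant and $\lambda(R)=1$, so $\iota_Rd\lambda=0$ by Cartan's formula. Thus $R$ is the Reeb field of $\lambda$.

Define a character of $K$ by $\psi(\zeta)=\zeta_1\cdots\zeta_n\cdot\zeta_1^{-(n-2)a_1}$.

\begin{lemma}\label{frame}
There is a symplectic trivialization $\theta:(\xi,d\lambda)\to\C$ with $\zeta^*\theta=\psi(\zeta)\theta$ for all $\zeta\in K$. In particular,
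\begin{equation}\label{rotate}
\phi_t^*\theta=e^{-2\pi i\rho t}\,\theta .
\end{equation}
\end{lemma}

\begin{proof}
Since the maximal minors of $A$ are nonzero, a point of $V\setminus\{0\}$ has at most one vanishing coordinate, and the $df_i$ are independent there. So the equation
\[
\Omega\wedge df_1\wedge\cdots\wedge df_{n-2}=dz_1\wedge\cdots\wedge dz_n
\]
defines a nowhere vanishing holomorphic 2-form $\Omega$ on $V\setminus\{0\}$, the Poincar\'e residue. From $\zeta^*f_i=\zeta_1^{a_1}f_i$ we get $\zeta^*\Omega=\psi(\zeta)\Omega$. The complex line $\xi_z\subset T_zV$ does not contain $R$, so $v\mapsto\Omega(R,v)$ is a complex linear isomorphism $\xi_z\to\C$. Multiplying by a positive function, which is necessarily $K$-invariant, makes it symplectic. Finally, $\psi(\phi_t)=e^{-2\pi i\rho t}$ by the formula for $\rho$.
\end{proof}

\begin{remark}\label{anytriv}
Two global trivializations differ by a class in $H^1(\Sigma;\Z)$. Represent it by a $\phi$-invariant closed form $\eta$. Then $\eta(R)$ is constant, and $\eta(R)\int\lambda\wedge d\lambda=\int\eta\wedge d\lambda=0$. So the class vanishes on all fibers. Every generator below is homotopic to an iterate of a fiber, so the grading given by $\theta$ agrees with that given by any other global trivialization, including the one in \cite{HM}.
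\end{remark}

\subsection{A quotient of genus zero}

Let $\Gamma=\ker\psi$. Since $\rho\neq0$, the character $\psi$ maps the circle action onto $S^1$. Hence $\Gamma$ is finite, and $K$ is generated by $\Gamma$ and the circle action.

\begin{lemma}\label{quotient}
The group $\Gamma$ acts freely on $\Sigma$, and $\lambda$, $\theta$ and $\phi$ descend to $\Sigma_0=\Sigma/\Gamma$. The orbit space of $\phi$ on $\Sigma_0$ is a 2-sphere.
\end{lemma}

\begin{proof}
An element $\zeta\in\Gamma$ preserves $\lambda$, $R$ and $\theta$, so its derivative at a fixed point is the identity. As $\zeta$ is an isometry of the connected manifold $\Sigma$, it then acts trivially. Some point of $\Sigma$ has no vanishing coordinate, so $\zeta=1$.

The orbit space of $\Sigma_0$ is $\Sigma/K$. Consider the map
\[
\Sigma\to\mathbb{P}(\ker A)\cong S^2,\qquad z\mapsto[z_1^{a_1}:\cdots:z_n^{a_n}].
\]
It is onto, since we can rescale a nonzero $v\in\ker A$ so that $\sum|v_j|^{2/a_j}=1$ and then extract roots. If $z$ and $w$ have the same image, then $w_j^{a_j}=\mu z_j^{a_j}$ for all $j$ and some $\mu$, and $|z|=|w|=1$ forces $|\mu|=1$. Thus $w\in Kz$, and the map induces a homeomorphism $\Sigma/K\cong S^2$.
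\end{proof}

From now on $M$ denotes either $\Sigma$ or $\Sigma_0$, and $B$ denotes its orbit space. We keep the names $\lambda$, $\xi$, $R$, $\theta$, $\phi$ on $\Sigma_0$. Discs $D$ transverse to the flow give orbifold charts $D/\Z_t$ on $B$. The cone points, where $t>1$, correspond to the exceptional fibers.

\subsection{Periods and homotopy classes}

The next lemma takes the place of the action filtration.

\begin{lemma}\label{periods}
\begin{enumerate}
\item Freely homotopic closed orbits of $R$ have the same period.
\item There is a $C^1$-open neighborhood $\UU$ of $\lambda$ consisting of hypertight contact forms. For each free homotopy class $c$ there is a constant $T_c$ such that, for every form in $\UU$, all closed Reeb orbits in $c$ have period at most $T_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a function $F$ on the common universal cover $\widetilde\Sigma$ of $\Sigma$ and $\Sigma_0$ such that $dF(R)=1$ and $|dF|\leq C$, for some constant $C$ and a metric lifted from $\Sigma_0$. By \eqref{seifert} we have $s_j/t_j=m/a_j$, so the orbifold Euler characteristic of $S$ is
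\[
2-2g-\sum_j s_j\Bigl(1-\frac1{t_j}\Bigr)=m\Bigl(2-n+\sum_j\frac1{a_j}\Bigr)<0 .
\]
Hence $S$ is a quotient of the hyperbolic upper half-plane $\HH$, and $\Sigma\to S$ lifts to an equivariant map $q:\widetilde\Sigma\to\HH$ that is constant along the flow \cite[Sections 2 and 3]{Sc}. The derivative of $q$ is bounded because $\Sigma$ is compact. The area form $\omega$ of $\HH$ has the primitive $dx/y$, which has norm $1$. Now $d\lambda$ is pulled back from $S$, and the orbifold de Rham group $H^2(S;\R)$ is spanned by $\omega$. So $d\lambda=\nu\omega+d\eta$ for some constant $\nu$ and some 1-form $\eta$ pulled back from $S$. The form
\[
\lambda-\eta-\nu\,q^*(dx/y)
\]
on $\widetilde\Sigma$ is closed and bounded, and equals $1$ on $R$. Let $F$ be a primitive.

Suppose two loops $\gamma$ and $\sigma$ in $M$ are freely homotopic. Lift the $N$-fold iterate of a homotopy to $\widetilde\Sigma$. The result is a rectangle with two sides $\widetilde{\gamma^N}$ and $\widetilde{\sigma^N}$, whose other two sides have length independent of $N$. Therefore
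\begin{equation}\label{rect}
\int_{\widetilde{\gamma^N}}dF=\int_{\widetilde{\sigma^N}}dF+O(1)\qquad\text{as }N\to\infty .
\end{equation}
If $\gamma$ and $\sigma$ are orbits of $R$ with periods $T$ and $T'$, this reads $NT=NT'+O(1)$, which proves (1).

Let $\UU$ be the set of contact forms whose Reeb field $R'$ satisfies $|R'-R|<1/(2C)$ everywhere, so that $dF(R')\geq\frac12$. Fix a loop $\sigma$ in $c$. If $\gamma$ is an orbit of $R'$ in $c$ with period $T$, then \eqref{rect} gives $T\leq2C\operatorname{length}(\sigma)$. For the trivial class we can take $\sigma$ constant, so there is no such orbit. This proves (2).
\end{proof}

In particular $\xi$ is hypertight. For an integer $k\geq1$, let $h^k$ be the free homotopy class in $M$ of the loop $t\mapsto\phi_t(x)$, $0\leq t\leq k$. It does not depend on $x$. By part (1) these classes are distinct, and the closed orbits of $R$ in $h^k$ are exactly those of period $k$. There is one such orbit over each point of $B$.

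\section{Nondegenerate forms and the ranks of the homology}\label{perturb}

\subsection{Generators and Conley--Zehnder indices}

A \emph{Morse function on $B$} will mean a smooth $\phi$-invariant function on $M$ that is Morse on each chart $D$.

\begin{proposition}\label{generators}
Let $H$ be a Morse function on $B$ for which every cone point is a local extremum, and let $c$ be a free homotopy class. Then $\xi$ has a nondegenerate hypertight form whose closed orbits in $c$ are finite in number and all good. They correspond bijectively to the closed orbits of $R$ in $c$ that lie over critical points of $H$. An orbit of $R$ of period $T$ over a critical point $z$ corresponds to a generator of degree
\[
\begin{cases}
-2\rho T-2+\ind_z(H)&\text{if }\rho T\in\Z,\\
-2\lfloor\rho T\rfloor-2&\text{if }\rho T\notin\Z .
\end{cases}
\]
\end{proposition}

\begin{proof}
For small $\epsilon>0$ the form $\lambda_\epsilon=\lambda/(1-\epsilon H)$ lies in $\UU$. Its Reeb field is
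\[
R_\epsilon=(1-\epsilon H)R+\epsilon X,
\]
where $X$ is the $\phi$-invariant section of $\xi$ with $\iota_Xd\lambda=dH$. The field $X$ descends to $B$ and vanishes exactly at the critical points.

\emph{Orbits.} A closed orbit of $R_\epsilon$ in $c$ projects to a closed trajectory of $X$ of period $s\leq\epsilon T_c$. We claim that for small $\epsilon$ this trajectory is constant, by the usual lower bound on periods (compare \cite{Yo}). It is short, so it lies in one of finitely many fixed charts $D/\Z_t$. Its $t$-fold iterate lifts to a closed trajectory $y$ in $D$. If $\Lambda$ is a Lipschitz constant for $X$ on $D$, then $|\ddot y|\leq\Lambda|\dot y|$. Since $\dot y$ has mean zero, $\max|\dot y|\leq ts\Lambda\max|\dot y|$, and so $y$ is constant once $ts\Lambda<1$.

Thus the closed orbits of $R_\epsilon$ in $c$ are, up to reparametrization, the closed orbits of $R$ in $c$ over the critical points. There are finitely many by Lemma \ref{periods}(1).

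\emph{Indices.} Take such an orbit, with $R$-period $T$, passing through a point $x$ over $z$. Put $r=1-\epsilon H(z)$. Then $R_\epsilon=rR+\epsilon Y$, where $Y=X-(H-H(z))R$ commutes with $R$ and vanishes along the fiber. Identify $\xi_x$ with $\C$ by $\theta$, and let $Q$ be the Hessian of $H$ on $\xi_x$. The function $H-H(z)$ vanishes to second order at $x$, so the linearization of $Y$ on $\xi_x$ is that of $X$, namely $-iQ$. By \eqref{rotate}, the linearized flow of $R_\epsilon$, parametrized by $R$-time, is
\[
u\mapsto e^{-2\pi i\rho u}\exp\bigl(-\tfrac{\epsilon}{r}\,u\,iQ\bigr),\qquad 0\leq u\leq T .
\]
If $\rho T\notin\Z$, the first factor is a nondegenerate path and the second is a small perturbation. The index is then $2\lfloor-\rho T\rfloor+1=-2\lfloor\rho T\rfloor-1$.

If $\rho T\in\Z$, the first factor is a loop and contributes $-2\rho T$. The second factor is conjugate to a small clockwise rotation at a minimum, is hyperbolic at a saddle, and is conjugate to a small counterclockwise rotation at a maximum. It is therefore nondegenerate and contributes $\ind_z(H)-1$. Subtracting $1$ gives the stated degrees.

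The orbits over extrema have odd index, so they are good. A saddle is not a cone point, so the period $T_0$ of the simple orbit over it satisfies $\phi_{T_0}=\mathrm{id}$. By \eqref{rotate}, $\rho T_0\in\Z$. The formula above shows that this simple orbit is positive hyperbolic, so its iterates are good.

\emph{Nondegeneracy in all classes.} Choose a nondegenerate form $\lambda'\in\UU$ for $\xi$ that is $C^\infty$-close to $\lambda_\epsilon$. It is hypertight, and its orbits in $c$ have period at most $T_c$. By the Arzel\`a--Ascoli theorem, if $\lambda'$ is close enough then each of them is near one of the finitely many orbits found above. Those are nondegenerate, so each has exactly one continuation, with the same index. The simple orbits over the saddles remain positive hyperbolic, so all the continuations are good. Thus $\lambda'$ is the required form.
\end{proof}

\subsection{A Morse function and its negative}

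Choose a Morse function on the surface underlying $B$ with exactly one local maximum, and with a local minimum at each cone point. To obtain one, start from any Morse function with one local maximum and add cancelling pairs of minima and saddles. Adjust it near each cone point, without changing the critical points, so that it is a constant plus the squared radius in the orbifold chart. Call the result $H$. Proposition \ref{generators} applies to both $H$ and $-H$.

\begin{proposition}\label{bounds}
The space $CH_*(M,\xi,h^k)$ is concentrated in the degrees $-2k\rho-2+i$ with $i=0,1,2$. Its ranks $b_i$ in these degrees satisfy
\[
b_0\leq1,\qquad b_2\leq1,\qquad b_0-b_1+b_2=\chi(B),
\]
where $\chi(B)$ is the Euler characteristic of the underlying surface.
\end{proposition}

\begin{proof}
Apply Proposition \ref{generators} with $c=h^k$, so that $T=k$. For either of the functions $\pm H$ we get a complex with one generator of degree $-2k\rho-2+i$ for each critical point of index $i$. By Theorem \ref{HN}, both complexes have homology $CH_*(M,\xi,h^k)$. The function $H$ has one critical point of index $2$, and $-H$ has one of index $0$. The alternating count of critical points is $\chi(B)$.
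\end{proof}

\begin{corollary}\label{sphere}
If $B$ is a sphere, then $(b_0,b_1,b_2)=(1,0,1)$.
\end{corollary}

\begin{proof}
We have $2\geq b_0+b_2=2+b_1$.
\end{proof}

\begin{proposition}\label{exceptional}
The sum of the spaces $CH_*(\Sigma,\xi,c)$ over all classes $c$ other than the $h^k$ is $\bigoplus_{k\geq0}G[-2k\rho]$.
\end{proposition}

\begin{proof}
The closed orbits of $R$ in these classes are exactly those whose period is not an integer. They are the iterates $\gamma^{l+kt}$, where $\gamma$ is an exceptional fiber of order $t$, $1\leq l\leq t-1$ and $k\geq0$. Such an orbit has period $k+l/t$ and lies over a minimum of $H$. Apply Proposition \ref{generators} with the function $H$ to each class in turn. In both cases of the formula, this orbit gives a generator of degree $-2\lfloor l\rho/t\rfloor-2-2k\rho$. All these degrees are even, so the differential vanishes.
\end{proof}

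Lemma \ref{periods}, Corollary \ref{sphere} and Proposition \ref{exceptional} prove Theorem \ref{general} whenever $g=0$. In particular they prove Theorem \ref{coprime}.

\section{Orbit spaces of higher genus}\label{genus}

It remains to bound $b_0$ and $b_2$ from below when $g>0$. We do this with the covering $p:\Sigma\to\Sigma_0$.

\begin{lemma}\label{transfer}
As a graded vector space, $CH_*(\Sigma_0,\xi,h^k)$ is a direct summand of $CH_*(\Sigma,\xi,h^k)$.
\end{lemma}

\begin{proof}
Let $\lambda_0$ be a form on $\Sigma_0$ given by Proposition \ref{generators} for the class $h^k$, and let $J_0$ be generic for $\lambda_0$. Let $\lambda_1$ and $J_1$ be their pullbacks to $\Sigma$. A closed orbit of $\lambda_1$ projects to a closed orbit of $\lambda_0$, with the same linearized flow in the trivialization $\theta$. Hence $\lambda_1$ is nondegenerate and hypertight, and $p$ preserves degrees.

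The loop $t\mapsto\phi_t(x)$, $0\leq t\leq k$, in $\Sigma_0$ lifts from every initial point to a loop in the class $h^k$. By homotopy lifting, the same holds for every loop in $\Sigma_0$ in the class $h^k$. So the orbits of $\lambda_1$ in $h^k$ are exactly the lifts of the orbits of $\lambda_0$ in $h^k$, and $\Gamma$ permutes the lifts of each one transitively. These lifts are finite in number. They are good, since a bad orbit projects to a bad orbit.

Fix a parametrized orbit $\alpha$ of $\lambda_1$ in $h^k$. Again by homotopy lifting, composition with $\mathrm{id}\times p$ is a bijection from the $J_1$-holomorphic cylinders with positive limit $\alpha$ to the $J_0$-holomorphic cylinders with positive limit $p\circ\alpha$. Corresponding cylinders have the same linearized and asymptotic operators. It follows that $J_1$ is regular in $h^k$, so by Lemma \ref{stable} it computes $CH_*(\Sigma,\xi,h^k)$. It also follows that $p$ identifies $\OO_\alpha$ with $\OO_{p\circ\alpha}$ compatibly with the signs $\sgn(u)$. These identifications therefore define a chain map
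\[
p_*:CC(\lambda_1,h^k)\to CC(\lambda_0,h^k).
\]
In the same way each $\zeta\in\Gamma$ induces a chain automorphism $\zeta_*$ of $CC(\lambda_1,h^k)$, and $p_*\zeta_*=p_*$.

Choose generators of the orientation lines of $\lambda_0$ and pull them back by $p$. This gives a basis of $CC(\lambda_1,h^k)$ that $\Gamma$ permutes without signs. The invariant subcomplex has one basis element for each orbit of $\lambda_0$ in $h^k$, namely the sum of its lifts, and $p_*$ sends this sum to a positive multiple of the orbit. So $p_*$ maps the invariant subcomplex isomorphically onto $CC(\lambda_0,h^k)$. Averaging over $\Gamma$ is a chain projection onto the invariant subcomplex, which is therefore a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Hypertightness was shown in Lemma \ref{periods}. By Lemma \ref{quotient} and Corollary \ref{sphere}, the ranks of $CH_*(\Sigma_0,\xi,h^k)$ are $(1,0,1)$. Lemma \ref{transfer} then gives $b_0\geq1$ and $b_2\geq1$ for $\Sigma$. By Proposition \ref{bounds}, $b_0=b_2=1$ and $b_1=2-\chi(S)=2g$. Thus
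\[
CH_*(\Sigma,\xi,h^k)\cong H_*(S)[-2k\rho-2]\qquad\text{for every }k\geq1 .
\]
Proposition \ref{exceptional} accounts for all the other classes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} H.~Alizadeh and E.~Shelukhin, \emph{Invariant sets and spectral rigidity of Hamiltonian diffeomorphisms}, arXiv:2610.12279.

\bibitem{Bo} F.~Bourgeois, \emph{A Morse--Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

\bibitem{Ch} S.~Chanda, \emph{Classical cylindrical contact homology is not invariant over $\Z$}, arXiv:2610.11189.

\bibitem{DN} L.~DiGiosia and J.~Nelson, \emph{A contact McKay correspondence for links of simple singularities}, arXiv:2107.07102.

\bibitem{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal. (2000), Special Volume, Part II, 560--673.

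\bibitem{HM} S.~Haney and T.~E.~Mark, \emph{Cylindrical contact homology of 3-dimensional Brieskorn manifolds}, Algebr. Geom. Topol. \textbf{22} (2022), no.~1. Numbering as in arXiv:1910.07114.

\bibitem{HN1} M.~Hutchings and J.~Nelson, \emph{Cylindrical contact homology for dynamically convex contact forms in three dimensions}, J. Symplectic Geom. \textbf{14} (2016), 983--1012.

\bibitem{HN2} M.~Hutchings and J.~Nelson, \emph{$S^1$-equivariant contact homology for hypertight contact forms}, J. Topol. \textbf{15} (2022). Numbering as in arXiv:1906.03457.

\bibitem{Mi} J.~Milnor, \emph{On the 3-dimensional Brieskorn manifolds $M(p,q,r)$}, in Knots, groups, and 3-manifolds, Ann. of Math. Studies 84, 1975, 175--225.

\bibitem{Ne} J.~Nelson, \emph{Automatic transversality in contact homology II: filtrations and computations}, Proc. Lond. Math. Soc. (3) \textbf{120} (2020). arXiv:1708.07220.

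\bibitem{Neu} W.~D.~Neumann, \emph{Brieskorn complete intersections and automorphic forms}, Invent. Math. \textbf{42} (1977), 285--293.

\bibitem{NR} W.~D.~Neumann and F.~Raymond, \emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps}, in Algebraic and geometric topology, Lecture Notes in Math. 664, Springer, 1978, 163--196.

\bibitem{Sc} P.~Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{Yo} J.~A.~Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

\end{thebibliography}

\end{document}
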